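# A short proof that connected vertex-transitive graphs of order $6p$ are Hamiltonian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Du and Zhou proved that every connected vertex-transitive graph of order $6p$, with $p$ prime, is Hamiltonian, except the truncated Petersen graph. They did so by settling the genuinely imprimitive case, which Kutnar and Šparl had left open. We give a short elementary proof of that case. It uses no computer, no classification of finite simple groups, and no Hamiltonicity theorem for vertex-transitive graphs of order $2p$ or $3p$.

## 1. Introduction

Graphs are finite and simple. The *truncated Petersen graph* is obtained from the Petersen graph by replacing each vertex with a triangle.

**Theorem 1** (Du and Zhou [7]). *Let $p$ be a prime. Every connected vertex-transitive graph of order $6p$, other than the truncated Petersen graph, has a Hamilton cycle.*

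### Previous work

A graph $X$ is *genuinely imprimitive* if some transitive subgroup of $\operatorname{Aut}X$ has a nontrivial intransitive normal subgroup. The following results were known before [7].

* **(A)** Every connected vertex-transitive graph of order $6p$ that is not genuinely imprimitive is Hamiltonian, except the truncated Petersen graph (Kutnar and Šparl [9, Theorem 1.1]).
* **(B)** Every connected vertex-transitive graph of order $12$ or $18$ is Hamiltonian (Kutnar and Marušič [8]; Marušič [11]).

For genuinely imprimitive graphs, Kutnar and Šparl found Hamilton paths. They found Hamilton cycles when a minimal normal subgroup has orbits of length $p$ or $6$. Du and Zhou quote (A) and (B), which reduce Theorem 1 to the following statement.

**Theorem 2.** *Let $p\ge5$ be prime. Every connected genuinely imprimitive graph of order $6p$ is Hamiltonian.*

Their proof goes through the lists of primitive and quasiprimitive groups of degrees $p$, $2p$ and $3p$, which depend on the classification of finite simple groups. It also uses the Hamiltonicity theorem for order $pq$ [6], Jackson's theorem on regular graphs, a Weil-type estimate, and several Magma computations. Later work on orders $10p$ and $2pq$ [5, 14, 15] quotes Theorem 1 without reproving it.

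### What is new

We prove Theorem 2 without any of those tools and without using any lemma of [7] or [9]. Theorem 1 follows at once from (A), (B) and Theorem 2. The proof of (A) depends on the classification, so it is Theorem 2, and not Theorem 1, that becomes classification-free.

The idea is to take the quotient by an automorphism with six orbits of length $p$, and to show that this six-vertex graph may be assumed regular. The main obstacle is a vertex-transitive graph of order $3p$ whose quotient is a path. An eigenvalue argument (Proposition 6) shows that the line graph of the Petersen graph is the only such graph. This replaces the lists of groups.

Besides textbook facts, the proof of Theorem 2 uses two classical combinatorial results.

* **(CQ)** In a connected non-bipartite Cayley graph of an abelian group, of valency at least $3$, any two vertices are joined by a Hamilton path (Chen and Quimpo [4]).
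* **(GP)** If $n$ is an odd multiple of $3$ and $k\not\equiv0\pmod n$, then the generalized Petersen graph $GP(n,k)$, with edges $u_iu_{i+1}$, $u_iv_i$, $v_iv_{i+k}$ for $i\in\mathbb Z_n$, is Hamiltonian (Alspach [1], completing work of Bannai [3]).

From now on, $p\ge5$ is prime.

## 2. Cells, voltages and chains

The first lemma is a standard device; compare [10] and [9, Section 2].

**Lemma 3.** *Let $r$ be prime, and let $H\le\operatorname{Aut}X$ be an $r$-group all of whose orbits have length $r$. There is a set $\Sigma(H)$ of automorphisms of order $r$, each with the same orbits as $H$, such that $|\Sigma(H)|$ is a power of $r-1$. Under conjugation, the normalizer of $H$ preserves $\Sigma(H)$, and the centralizer of $H$ fixes it pointwise.*

*Proof.* Call two orbits equivalent if $H$ has the same kernel on them. If two orbits are inequivalent, the kernel on one is transitive on the other, so they are joined completely or not at all. On the union of each equivalence class, $H$ induces a cyclic group of order $r$. Choosing a generator independently on each class therefore gives an automorphism of $X$. Let $\Sigma(H)$ be the set of all these automorphisms. The normalizer of $H$ permutes the classes, and the centralizer fixes each class. This gives the last assertion. ∎

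Let $\rho$ be an automorphism of $X$ all of whose orbits have length $p$. We call these orbits *cells*. Label the vertices of each cell $U$ as $U(x)$, $x\in\mathbb Z_p$, so that $\rho$ adds $1$ to $x$.

The *quotient* $Q$ is the simple graph on the cells in which distinct cells are adjacent if an edge of $X$ joins them. The *voltages* from $U$ to $V$ are the elements $t$ with $U(0)\sim V(t)$. Their number is the *multiplicity* of $UV$. An edge of $Q$ is *thick* if its multiplicity is at least $2$. A *step* of a cell $U$ is an element $a$ with $U(0)\sim U(a)$. Steps come in pairs $\pm a$.

If voltages along a cycle of $Q$ have nonzero sum, then going round it $p$ times gives a cycle through all vertices of its cells [12]. In particular:

> **(∗)** If a Hamilton cycle of $Q$ has nonzero voltage sum, or contains a thick edge, then $X$ is Hamiltonian.

A *ring* is either a cell that has a step, or an ordered pair of cells joined by a thick edge. Its first cell is its *entrance* and its last cell is its *exit*; these coincide for a single cell. The vertices of a ring are spanned by a cycle, obtained by repeating one step or by alternating between two voltages.

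Let $\delta\neq0$. A union $W$ of cells is *$\delta$-attached* to another cell $U$ if $X[W]$ has a Hamilton path whose ends are adjacent to $U(x)$ and $U(x+\delta)$ respectively. If this holds for one $x$, it holds for all $x$. For example, a cell with step $\delta$ is $\delta$-attached to every adjacent cell.

The next lemma is a variant of Alspach's method of passing two paths through successive cells [2].

**Lemma 4** (chains). *Suppose $V(X)$ is partitioned as $W\mid R_1\mid\dots\mid R_k\mid W'$, where $k\ge1$, each $R_j$ is a ring, and the exit of $R_j$ is adjacent to the entrance of $R_{j+1}$ for $j<k$. Suppose $W$ is $\delta$-attached to the entrance of $R_1$, and $W'$ is $\delta$-attached to the exit of $R_k$. Then $X$ is Hamiltonian.*

*Proof.* Consider a ring with entrance $U$ and exit $V$. Orient its spanning cycle. The predecessor of $U(x)$ is $V(x+c)$, for a constant $c$. Delete the edges entering $U(x)$ and $U(x+\delta)$. This leaves two paths that cover the ring and join $\{U(x),U(x+\delta)\}$ to $\{V(x+c),V(x+c+\delta)\}$. Since the difference $\delta$ is preserved, we can concatenate such pairs of paths through all the rings and close them up through $W$ and $W'$. ∎

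## 3. Regular quotients

The following proposition extends [9, Lemma 3.4], whose proof also starts from the five possible quotients.

**Proposition 5.** *Let $X$ be a connected vertex-transitive graph with six cells, and suppose that $Q$ is regular. Then $X$ is Hamiltonian if at least one of the following holds:*

1. *the cells are blocks of a transitive group of automorphisms;*
2. *$Q$ is not a hexagon;*
3. *some automorphism commuting with $\rho$ fixes no cell.*

*Proof.* Suppose $X$ is not Hamiltonian. The graph $Q$ is $C_6$, $K_{3,3}$, the triangular prism, the octahedron or $K_6$. In each of these, every edge lies on a Hamilton cycle. By (∗), no edge is thick and every Hamilton cycle has voltage $0$.

**Every cycle of $Q$ has voltage $0$.** This is clear for $C_6$.

In $K_{3,3}$, direct the edges from one side to the other, and view perfect matchings as permutations. Two matchings of the same parity form a Hamilton cycle, so they have the same voltage sum. The three matchings of either parity partition the edges, and $p\ne3$, so all six sums agree. Hence the $4$-cycles have voltage $0$, and they generate all cycles.

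In the prism, the sum of any two coherently oriented squares is a Hamilton cycle. So the squares have voltage $0$, and the two triangles have equal voltage. If this were nonzero, the triangles would lift to two $3p$-cycles, and a lifted square would merge them into a Hamilton cycle.

In the octahedron and in $K_6$, the triangles generate all cycles, and each triangle lies in a spanning prism. This proves the claim.

We may therefore relabel so that all edges between cells have the form $U(x)V(x)$. Since $X$ and $Q$ are regular, all cells have the same number of steps. This number is positive because $X$ is connected.

Any edge of $Q$ is the edge $V_6V_1$ of a Hamilton cycle $V_1\dots V_6$. Lemma 4 applies to $V_1\mid V_2\mid\dots\mid V_6$ if $V_1$ and $V_6$ have a common step. By (CQ), it also applies if $V_1$ has at least four steps. Hence *each $V_i$ has just two steps $\pm a_i$, and adjacent cells have different steps.* Fix the cycle $V_1\dots V_6$. We exclude two patterns of steps.

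**(i) No sum $\pm a_1\pm\dots\pm a_6$ is zero.** The cell $V_i$ has a Hamilton path from $V_i(x)$ to either of $V_i(x\pm a_i)$. A zero sum would let us join six such paths into a Hamilton cycle.

**(ii) The steps do not alternate as $a,b,a,b,a,b$.** Suppose they do. As $b\neq\pm a$, the set $T=\{0,a,b,a+b\}$ has four elements. Along the cycles of steps $a$ and $b$, they occur in the cyclic orders
$$\sigma_a=(0,\ a,\ b,\ a+b),\qquad \sigma_b=(0,\ b,\ a,\ a+b).$$
Deleting $\{0,a\}$ and $\{b,a+b\}$ from $V_1$ leaves two paths, with end pairs $\{a,b\}$ and $\{0,a+b\}$. Deleting $\{0,b\}$ and $\{a,a+b\}$ from $V_6$ leaves two paths with these same end pairs.

A cell of step $c\in\{a,b\}$ is covered by four disjoint paths, from $t$ to $\sigma_c(t)-c$ for $t\in T$. Use translates of these to extend the two paths of $V_1$ through $V_2,\dots,V_5$. Relative to the current translate of $T$, one end pair changes as follows:
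$$\{a,b\}\xrightarrow{\sigma_b}\{a,a+b\}\xrightarrow{\sigma_a}\{0,b\}\xrightarrow{\sigma_b}\{a,b\}\xrightarrow{\sigma_a}\{b,a+b\}.$$
The other end pair becomes $\{0,a\}$. The two paths of $V_6$, suitably translated, now complete a single Hamilton cycle. This proves (ii).

*Suppose condition 1 holds.* The group preserves the set of edges between cells. So it permutes the components $\{V_1(x),\dots,V_6(x)\}$ formed by these edges. Each group element $g$ thus has the form $V_i(x)\mapsto V_{g(i)}(f(x))$. As $f$ maps the cycle of step $a_1$ to the cycle of step $a_{g(1)}$, it is affine, say with slope $m$. Then $a_{g(i)}=\pm ma_i$ for every $i$.

The slopes form a subgroup $M$ of $\mathbb Z_p^*/\{\pm1\}$. By transitivity, the classes $\pm a_i$ run through a coset of $M$, each value occurring equally often. So $|M|$ divides $6$. If $|M|\le2$, the steps alternate, contrary to (ii). Otherwise they split into two triples of the form $\pm a,\pm\omega a,\pm\omega^2a$ with $1+\omega+\omega^2=0$, contrary to (i).

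*Suppose condition 2 holds.* Every edge of $Q$ lies on a $4$-cycle, and hence so does every edge of $X$ between cells. No edge inside a cell lies on a $4$-cycle, because $p\ge5$ and adjacent cells have different steps. So the cells are blocks of $\operatorname{Aut}X$, and condition 1 holds.

*Suppose condition 3 holds.* We may assume that $Q$ is a hexagon. The automorphism preserves steps, so it maps no cell to itself or to a neighbour. It therefore rotates the hexagon by $3$ or by $\pm2$. These contradict (i) and (ii) respectively. ∎

## 4. Graphs of order $3p$

Let $L$ be the line graph of the Petersen graph.

**Proposition 6.** *Let $Y$ be a vertex-transitive graph of order $3p$, and let $\rho$ be an automorphism with three orbits of length $p$. If the quotient is a path, then $p=5$ and $Y\cong L$.*

*Proof.* Let the path be $U_1U_2U_3$, with multiplicities $a$ and $b$. The valency $d$ of $Y$ is even, since $3p$ is odd. Steps come in pairs, so $a$ and $b$ are even too. Put
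$$e=d-a-b,\qquad D=a^2-ab+b^2 .$$
Over $\mathbb Z[y]/(y^p-1)$, form the matrix whose $(i,j)$ entry is the sum of $y^t$ over all $t$ with $U_i(0)\sim U_j(t)$:
$$B(y)=\begin{pmatrix}\alpha_1&\beta&0\\ \bar\beta&\alpha_2&\gamma\\0&\bar\gamma&\alpha_3\end{pmatrix}.$$
Here the bar replaces $y$ by $y^{-1}$. For each $p$th root of unity $\zeta$, the adjacency matrix $A$ of $Y$ acts as $B(\zeta)$ on the functions $U_i(x)\mapsto c_i\zeta^x$. These spaces of functions are the eigenspaces of $\rho$. The eigenvalues of $B(1)$ are $d$ and $\lambda_\pm=e\pm\sqrt D$, and $\lambda_\pm<d$.

**Both $\lambda_+$ and $\lambda_-$ are eigenvalues of every $B(\zeta)$.** Let $E$ be the eigenspace of $A$ for one of them, and let $N$ be the kernel of $\operatorname{Aut}Y$ on $E$. As $E$ contains nonconstant functions, $N$ is intransitive. If $\rho\in N$, then the $N$-orbits are unions of cells and have equal size, so they are the three cells. Then $\operatorname{Aut}Y$ is transitive on the vertices of the path, which is impossible. So $\rho$ acts nontrivially on $E$. Hence each of $\lambda_\pm$ is an eigenvalue of $B(\zeta)$ for some $\zeta\ne1$.

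The claim now follows by applying Galois automorphisms that fix $\sqrt D$, unless $\sqrt D\in\mathbb Q(\zeta)\setminus\mathbb Q$. Suppose this happens. Then $p\equiv1\pmod4$, and the integer $D/4$ is $p$ times a square. Also $D\ne20$, because $D\equiv(a+b)^2\pmod 3$. Hence $D\ge52$.

On the other hand, $\lambda_+$ and $\lambda_-$ are now conjugate, so they have the same multiplicity $m$ in $A$. Each of the $p$ matrices $B(\zeta)$ has at least one of them as an eigenvalue, so $2m\ge p$. Therefore
$$3pd=\operatorname{tr}A^2\ge 2m(e^2+D)\ge p(e^2+D).$$
Since $a+b\le2\sqrt D$, this gives $D-6\sqrt D\le3e-e^2\le2$, so $D<49$. This contradiction proves the claim.

**The graph is $L$.** Put $\tau=\alpha_1+\alpha_2+\alpha_3$. The eigenvalues of $B(\zeta)$ are $\lambda_+$, $\lambda_-$ and $\tau(\zeta)-2e$. Taking their second elementary symmetric function gives
$$\alpha_1\alpha_2+\alpha_1\alpha_3+\alpha_2\alpha_3-\beta\bar\beta-\gamma\bar\gamma=e^2-D+2e(\tau-2e).\tag{1}$$
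This holds at every $p$th root of unity, so it holds in $\mathbb Z[y]/(y^p-1)$. The constant terms of $\beta\bar\beta$, $\gamma\bar\gamma$ and $\tau$ are $a$, $b$ and $0$. Comparing constant terms in (1), and using $a,b\ge2$, we get
$$a+b\ \ge\ D+3e^2\ \ge\ ab\ \ge\ a+b .$$
Hence $a=b=2$, $e=0$, $d=4$ and $\lambda_\pm=\pm2$.

Write $[j]=y^j+y^{-j}$. There are nonzero $u,w,s,t\in\mathbb Z_p$ with
$$\alpha_1=[u],\quad\alpha_2=0,\quad\alpha_3=[w],\quad\beta\bar\beta=2+[s],\quad\gamma\bar\gamma=2+[t].$$
Now (1) reads $[u+w]+[u-w]=[s]+[t]$. After changing signs, we may take $s=u+w$ and $t=u-w$. In particular, $u\ne\pm w$.

The identity $\det B=-4\tau$ becomes
$$[2u-w]+[u+2w]=[u]+[w].$$
So $2u-w\in\{\pm u,\pm w\}$, which forces $w=3u$. Then $[7u]=[3u]$, so $p=5$, $s=\pm u$ and $t=\pm w$.

Thus $U_1$ and $U_3$ are pentagons with steps $\pm u$ and $\pm2u$, and each vertex of $U_2$ is joined to two consecutive vertices of each pentagon. This is $L$, with $U_1,U_2,U_3$ the outer edges, spokes and inner edges of the Petersen graph. ∎

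**Lemma 7.** (a) *Two disjoint copies of $L$ joined by a perfect matching form a Hamiltonian graph.*

(b) *$L$ is Hamiltonian, and so is every connected double cover of $L$.*

*Proof.* The edges of a cycle $Z$ of the Petersen graph form a cycle $Z^*$ of $L$. Take $Z$ of length $9$. Each of the other six edges has an end on $Z$, and can be inserted into $Z^*$ using the triangle of $L$ at that end. These insertions do not interfere with one another, so $L$ is Hamiltonian.

Now insert all of them except one chord $f$ of $Z$. This gives a Hamilton cycle $C$ of $L-f$. Orient it. It has edges $u\to u'$ and $w\to w'$ such that $fuu'$ and $fww'$ are the two triangles containing $f$. By symmetry, $f$ can be any vertex of $L$.

(a) Replacing $uu'$ and $ww'$ by the path $ufw$ gives a Hamilton path from $u'$ to $w'$. These vertices are at distance $2$. The Petersen graph is $3$-arc-transitive, so any two vertices of $L$ at distance $2$ are joined by a Hamilton path.

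Fix a matching edge. In each copy, $8$ of the other $14$ vertices are at distance $2$ from its end. Since $8+8>14$, some other matching edge is at distance $2$ from it in both copies. These two edges and two Hamilton paths form a Hamilton cycle.

(b) Call a cycle of $L$ *odd* if it lifts to a single cycle, and *even* otherwise. Parity is a linear function on the binary cycle space, and it is nonzero because the cover is connected. Suppose the cover is not Hamiltonian. Then every Hamilton cycle of $L$ is even. As $f$ can be inserted into $C$ through either triangle, both triangles at $f$ have the parity of $C$.

Suppose $C$ is odd. It lifts to an oriented $28$-cycle missing only the lifts $f_1,f_2$ of $f$. Choose lifts $\tilde u\to\tilde u'$ and $\tilde w\to\tilde w'$ with $\tilde u,\tilde w\sim f_1$. The triangles are odd, so $\tilde u',\tilde w'\sim f_2$. Replacing these two edges by $\tilde uf_1\tilde w$ and $\tilde u'f_2\tilde w'$ gives a Hamilton cycle, a contradiction.

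So all triangles are even, and hence $Z^*$ is even for every $9$-cycle $Z$. Modulo triangles, the map $Z\mapsto Z^*$ identifies the cycle space of the Petersen graph with that of $L$. It remains to show that the $9$-cycles generate the former, since then parity vanishes, a contradiction.

Add the five images of a $9$-cycle under a rotation of order $5$. The sum is rotation-invariant, has even degrees and has an odd number of edges. So it is the outer or the inner pentagon. All pentagons are equivalent under automorphisms, and they generate the cycle space. ∎

## 5. Proof of Theorem 2

Let $G\le\operatorname{Aut}X$ be transitive, with an intransitive minimal normal subgroup $K$. The $K$-orbits have a common length $\ell\in\{p,6,2p,3p,3,2\}$. If $\ell$ is not prime, then $K$ is a direct product of nonabelian simple groups. Suppose that $X$ is not Hamiltonian.

We use the standard fact that a Sylow $p$-subgroup of a permutation group has no fixed point in an orbit of length divisible by $p$ [13, Theorem 3.4].

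### 5.1. Orbits of length $p$ or $6$

Suppose some normal subgroup of $G$ has orbits of length $p$. Lemma 3, applied to a Sylow $p$-subgroup of it, gives an automorphism $\rho$ whose cells are these orbits. The cells are blocks of $G$, so $Q$ is regular, and Proposition 5(1) gives a contradiction.

Now let $\ell=6$. On each orbit, $K$ induces $A_5$ or $A_6$, acting primitively. Suppose two adjacent orbits $\Delta,\Delta'$ have different kernels. Then the kernel on $\Delta$ is transitive on $\Delta'$, so the two orbits are completely joined. Some element of $G$ permutes the $p$ orbits cyclically and takes $\Delta$ to $\Delta'$. Going six times round this cycle of orbits gives a Hamilton cycle.

So all the kernels are equal, hence trivial, and $K\cong A_5$ or $A_6$. Put $C=C_G(K)$. Since $|G:KC|\le|\operatorname{Out}K|\le4<p$, the group $C$ is transitive on the set of $K$-orbits. An element of $C$ that preserves a $K$-orbit fixes it pointwise, because a nonabelian primitive group has trivial centralizer. So $C$ is a normal subgroup with orbits of length $p$, which we have just excluded.

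### 5.2. Orbits of length $2p$ or $3p$

As $\ell<p^2$, a Sylow $p$-subgroup of $K$ has all orbits of length $p$. By Lemma 3, they are the cells of some $\rho$. The perfect group $K$ has no transitive action of degree $2$ or $3$, so *no cell is a block of $K$*.

The graphs $X[\Delta]$ induced on the $K$-orbits are vertex-transitive and isomorphic to one another. There are at most three orbits, so $G$ is transitive on unordered pairs of them. Hence the bipartite graphs $X[\Delta,\Delta']$ are regular of one common valency $c\ge1$. The components of these graphs meet $\Delta$ in blocks of $K$. This has two consequences.

* If $X[\Delta]$ has an edge, then each cell in $\Delta$ is adjacent to another cell in $\Delta$. Otherwise that cell would be a component of $X[\Delta]$.
* If $c\ge2$, then each cell in $\Delta$ is adjacent to at least two cells in $\Delta'$. Otherwise two cells joined by a thick edge would form a component of $X[\Delta,\Delta']$.

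For $\ell=2p$, these facts show directly that $Q$ is regular.

Let $\ell=3p$. If $X[\Delta]$ has edges, its quotient is a triangle or a path. If it is a path, both $K$-orbits induce $L$, by Proposition 6. The regular bipartite graph between them has a perfect matching, so Lemma 7(a) gives a Hamilton cycle. Hence both induced graphs are edgeless, or both have a triangle as quotient.

Let $F$ be the quotient of $X[\Delta,\Delta']$. If $c=1$, it is a perfect matching. If $c\ge2$, it has minimum degree at least $2$, so it contains a hexagon. For $c=2$ it equals this hexagon. For $c\ge3$, a vertex of degree $2$ in $F$ would put a thick edge on the hexagon, so $F=K_{3,3}$ by (∗). Thus $Q$ is again regular.

For both values of $\ell$, Proposition 5(2) shows that $Q$ is a hexagon. By the descriptions above, the graphs $X[\Delta]$ are then edgeless, and $(\ell,c)$ is $(2p,1)$ or $(3p,2)$. So $X$ is itself a cycle, a contradiction.

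### 5.3. Orbits of length $3$ or $2$

Here $K$ embeds in a power of $S_3$, so it is solvable and hence an elementary abelian $\ell$-group. Let $P$ be a Sylow $p$-subgroup of $G$. There are fewer than $p^2$ orbits of $K$, and an element of $P$ that preserves one fixes it pointwise. So all $P$-orbits have length $p$.

Since $|\Sigma(K)|$ is a power of $\ell-1$, it is prime to $p$, and so $P$ centralizes some $z\in\Sigma(K)$. Take $\rho\in\Sigma(P)$. By Lemma 3, $z$ commutes with $\rho$. It fixes no cell, because $\ell\nmid p$. By Proposition 5(3), **$Q$ is not regular.**

**The case $\ell=3$.** As in [9], we use the cyclic group $\langle\rho,z\rangle$. It has two regular orbits of length $3p$, and they induce graphs of equal valency. Suppose some vertex is adjacent to its image under a generator of this group. Then the other orbit also contains an edge, and some edge joins the two orbits. The images of these three edges form a spanning $GP(3p,k)$, contrary to (GP).

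So each edge within these two orbits lies in a cell or in a $K$-orbit. The $K$-orbits are all triangles or all independent. Hence the two $\langle z\rangle$-orbits on cells both induce triangles in $Q$, or are both independent. The edges of $Q$ between them form a regular bipartite graph, by the symmetry $z$. So $Q$ is regular, a contradiction.

**The case $\ell=2$.** Let $Y$ be the simple graph obtained by identifying each $K$-orbit to a point. It is connected and vertex-transitive of order $3p$.

Suppose $Y\cong L$. If the $K$-orbits are edges, join the two lifts of a Hamilton path of $L$ at both ends. If two $K$-orbits are completely joined, take a Hamilton cycle of the edge-transitive graph $L$ through the corresponding edge; it can be lifted to a single cycle. Otherwise $X$ is a connected double cover of $L$, and Lemma 7(b) applies. In each case $X$ is Hamiltonian. So $Y\not\cong L$, and by Proposition 6 the quotient of $Y$ by $\rho$ is a triangle.

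Write the cells of $X$ as $V_i,V_i'$ for $i=1,2,3$, labelled so that $z$ swaps $V_i(x)$ and $V_i'(x)$. Call an edge $V_iV_i'$ of $Q$ a *rung*. Let $b_{ij}=b_{ji}$ be the number of neighbours in $V_j\cup V_j'$ of a vertex of $V_i$. Then $b_{ij}\ge1$ for $i\ne j$, and regularity of $X$ gives
$$b_{11}-b_{23}=b_{22}-b_{13}=b_{33}-b_{12}.\tag{2}$$
The set of voltages from $V_i$ to $V_i'$ is closed under negation. It contains $0$ exactly when the $K$-orbits are edges. Hence *either all three rungs are present, or every rung present is thick*. Also $b_{11},b_{22},b_{33}$ have the same parity, and by (2) so do $b_{12},b_{13},b_{23}$.

*First suppose that only rungs can be thick.* Then $b_{12},b_{13},b_{23}\in\{1,2\}$, so they are equal. Thus $Q$ without its rungs is regular, and $b_{11}=b_{22}=b_{33}$. As $Q$ is not regular, it has one or two rungs, and they are thick. Name the cells so that $V_1V_2V_3$ is a path, $V_3V_3'$ is a rung and $V_2V_2'$ is not.

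If $V_1V_1'$ is a rung, then (∗) applies to $V_1V_2V_3V_3'V_2'V_1'$. Otherwise $V_1$ and $V_2$ have steps, since $b_{11}=b_{22}=b_{33}>0$. The cells $V_i$ and $V_i'$ have the same steps, so Lemma 4 applies to
$$V_1\mid V_2\mid V_3V_3'\mid V_2'\mid V_1'.$$

*Now suppose that some thick edge is not a rung.* Name it $V_1V_2$, choosing it with $b_{12}$ as large as possible, and name $V_3$ so that $V_3\sim V_1$.

We have $V_3\not\sim V_2'$, since otherwise (∗) applies to $V_1V_2V_3'V_1'V_2'V_3$. Hence $V_3\sim V_2$, and in the same way $V_3\not\sim V_1'$. So $V_1V_3$ and $V_2V_3$ have multiplicities $b_{13}$ and $b_{23}$. By our choice, both are at most $b_{12}$. There are three possibilities.

* **$V_3V_3'$ is a rung.** If all three rungs are present, then (∗) applies to the prism $Q$. So $V_3V_3'$ is thick. The spanning cycle of the ring $V_1V_2$ uses two voltages, and one of them gives the triangle $V_1V_2V_3$ a nonzero voltage sum $\delta$. Deleting an edge with that voltage shows that $V_1\cup V_2$ is $\delta$-attached to $V_3$. By the symmetry $z$, Lemma 4 applies to $V_1\cup V_2\mid V_3V_3'\mid V_1'\cup V_2'$.

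* **$V_3V_3'$ is not a rung, and $V_3$ has a step.** By connectivity, an edge of $Q$ joins $\{V_1,V_2\}$ to $\{V_1',V_2'\}$. Order these two rings so that this edge joins the exit of the first to the entrance of the second. Then Lemma 4 applies with $W=V_3$ and $W'=V_3'$.

* **$b_{33}=0$.** By (2), $b_{11}=b_{23}-b_{12}\le0$ and $b_{22}=b_{13}-b_{12}\le0$. So there are no rungs, and $b_{13}=b_{12}\ge2$. By connectivity and the symmetry $z$, we have $V_2\sim V_1'$ and $V_2'\sim V_1$. The Hamilton cycle $V_1V_3V_2V_1'V_3'V_2'$ contains the thick edge $V_1V_3$, and (∗) applies.

Every case gives a Hamilton cycle in $X$. This contradiction proves Theorem 2, and with (A) and (B) it proves Theorem 1. ∎
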